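\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\adeg}{\overline{\deg}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\ACC}{\mathrm{ACC}^0}

\title{Torus polynomials for ACC: a proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhrushundi, Hosseini, Lovett and Rao showed that every function in $\ACC$ is
approximated by a torus polynomial of polylogarithmic degree. We give a short,
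self-contained proof. It rests on one explicit polynomial, which counts roots
in a subset of a finite field and treats AND, OR and modular gates alike. The
proof uses no randomness, Fourier analysis or finite differences. We also give
a short proof of their lower bound for symmetric torus polynomials
approximating MAJORITY.
\end{abstract}

\section{Introduction}

Much of what is known about constant-depth circuits with counting gates comes
from replacing a circuit by a polynomial. For a prime modulus this is the
method of Razborov~\cite{Raz87} and Smolensky~\cite{Smo87}. For arbitrary
moduli, that is, for the class $\ACC$, Bhrushundi, Hosseini, Lovett and
Rao~\cite{BHLR19} proposed to use real polynomials read modulo one. Their main
theorem says that every $\ACC$ function is pointwise approximated by such a
polynomial of polylogarithmic degree. We know of two proofs.

The first is the original one. It deduces the theorem from a strengthening of
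the middle-bit representation of Green et al.~\cite{GKRST95}, which builds on
the depth reduction of Yao~\cite{Yao90} and Beigel and Tarui~\cite{BT94}. The
difficulty lies in that strengthening, whose proof is omitted
in~\cite{BHLR19}.

The second is due to Osaki and Mori~\cite{OM26}. It is direct and gives a
better degree bound. It combines finite differences, character expansions and
random sampling with two inductions, one on the prime factors of the modulus
and one on the depth.

This paper gives a third, simpler proof, based on two observations.
\begin{enumerate}
\item Once the modulus is split into prime powers, every gate, up to negation,
checks a system of low-degree equations over a prime field. So does any
product of gates that use the same prime.
\item A system of equations holds exactly when the univariate polynomial whose
coefficients are its left-hand sides is zero. Hence, in a subset of density
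$\alpha$ of a large field, this polynomial vanishes either everywhere or
almost nowhere. A low-degree torus polynomial can count these roots.
\end{enumerate}

\subsection{Torus polynomials}

A \emph{torus polynomial} is a real polynomial on $\{0,1\}^n$ whose values are
taken modulo one. We may always take it to be multilinear. Write $\|\beta\|$
for the distance from $\beta\in\R$ to the nearest integer. This satisfies the
triangle inequality. Logarithms are in base two unless a base is shown.

\begin{definition}
Two functions $F,G:\{0,1\}^n\to\R$ are \emph{$\eps$-close} if
$\|F(x)-G(x)\|\le\eps$ for all $x$. For $f:\{0,1\}^n\to\{0,1\}$, the
\emph{toroidal $\eps$-approximation degree} $\adeg_\eps(f)$ is the least degree
of a real polynomial that is $\eps$-close to $f/2$.
\end{definition}

An \emph{$\AC[m]$ circuit} has NOT gates and unbounded fan-in AND, OR and
MOD$_m$ gates. A MOD$_m$ gate outputs $0$ when the sum of its inputs is
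divisible by $m$, and $1$ otherwise. The size counts inputs and gates, and the
depth ignores NOT gates. The class $\ACC$ consists of the functions computed
by such circuits of polynomial size and constant depth, for some fixed $m$.

The theorem of~\cite[Corollary~2.11]{BHLR19} states that every $f\in\ACC$
satisfies
\[
\adeg_\eps(f)\le\polylog(n/\eps).
\]
We prove it in the following quantitative form (Theorem~\ref{thm:main}). If
$m$ has $\mu$ distinct prime factors and $f$ has an $\AC[m]$ circuit of size
$s$ and depth $\ell$, then
\[
\adeg_\eps(f)\le C^{\ell}(\log s)^{\mu\ell-1}\log(s/\eps),
\]
where $C$ depends only on $m$. The strengthened middle-bit representation,
from which the original proof starts, then follows as a corollary.

\subsection{Comparison with the proof of Osaki and Mori}

The closest work is~\cite{OM26}. Its main argument gives degree
$C^\ell(\log s)^{\mu\ell}\log(1/\eps)$ in five steps:
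\begin{enumerate}
\item[(i)] a finite-difference lemma for divisibility by a prime power;
\item[(ii)] rounding of a real weight attached to such a divisibility test;
\item[(iii)] an induction on prime factors, for one test modulo $m$;
\item[(iv)] a character expansion of products of tests, following Chen and
Papakonstantinou~\cite{CP19}, made sparse by sampling, concentration and a
union bound;
\item[(v)] an induction on depth.
\end{enumerate}
Our proof has the same outer shape as theirs: it removes gates layer by layer,
allows arbitrary real weights, and divides the error among monomials. The
savings are inside. Two uses of Fermat's little theorem take the place of (i).
Steps (ii) and (iv) are replaced by choosing an arbitrary set of the right size
in a finite field. Step (iii) needs no separate argument, because one lemma
applies unchanged to every layer.

The resulting polynomial is explicit, and its degree is no larger than the
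bound above, apart from the value of $C$. For $\mu\ge2$, an appendix
of~\cite{OM26} lowers the exponent to $(\mu-1)\ell$ by rearranging the circuit.
The same rearrangement works here (Remark~\ref{rem:exponent}). Thus our
contribution is the proof, and we claim no new degree bound.

\subsection{Comparison with other constructions}

Several ingredients are borrowed. Lemma~\ref{lem:zero} is a multivariate form
of modulus amplification~\cite{Toda91,Yao90,BT94}, and a relative of Wilson's
lemma on periodic functions~\cite{Wil06}. Its proof uses the familiar formula
for lifting idempotents and the classical polynomials that vanish identically
modulo a prime power~\cite{Kem21}. Testing a vector for zero by evaluating it
as a polynomial is Reed--Solomon fingerprinting, which also underlies a
small-bias construction of Alon et al.~\cite{AGHP92}. Chan and
Williams~\cite{CW16} combined small-bias sets with modulus amplification to
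derandomize the Razborov--Smolensky polynomials. Sums of fingerprints with
small weights appear in~\cite[Lemma~4.1]{BHLR19}, where the fingerprints are
residues modulo small primes. Splitting a circuit into layers that each use
one prime goes back to~\cite{Yao90,BT94}.

\paragraph{Paper organization.}
Section~\ref{sec:approx} proves the approximation theorem for $\ACC$.
Section~\ref{sec:lower}, which is independent of it, gives a short proof of the
other principal result of~\cite{BHLR19}, the lower bound for symmetric torus
polynomials approximating MAJORITY.

\section{Approximation of circuit classes}
\label{sec:approx}

We treat, in turn, a zero test on a few integers, an arbitrary system of
equations modulo a prime, and a circuit.

\subsection{Polynomials modulo prime powers}

\begin{lemma}
\label{lem:zero}
For every prime $p$ and every $k\ge1$ there is a polynomial
$Z\in\Z[y_1,\dots,y_k]$ of degree less than $2pk$ such that, for all
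$y\in\Z^k$,
\[
Z(y)\equiv
\begin{cases}
1 \pmod{p^k} & \text{if $p$ divides every $y_j$,}\\
0 \pmod{p^k} & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The polynomial
\[
\prod_{j=1}^k\bigl(1-y_j^{(p-1)k}\bigr)^k
\]
takes the required values. Indeed, modulo $p^k$ its $j$th factor is $1$ if
$p\mid y_j$, and is $0$ otherwise by Fermat's little theorem.

It remains to lower the degree. A monomial $\prod_j y_j^{d_j}$ of degree at
least $2pk$ has $\sum_j\lfloor d_j/p\rfloor\ge 2k-k=k$. So it can be written as
$y_{j_1}^p\cdots y_{j_k}^p\,M$, where $M$ is a monomial and indices may repeat.
Subtract from it
\[
(y_{j_1}^p-y_{j_1})\cdots(y_{j_k}^p-y_{j_k})\,M ,
\]
whose values are all divisible by $p^k$, again by Fermat. Only terms of lower
degree remain. Repeat until the degree is less than $2pk$.
\end{proof}

The second paragraph serves only to improve the exponent. The degree
$(p-1)k^3$ from the first paragraph already suffices for the bound
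$\polylog(n/\eps)$.

\subsection{Systems of equations over finite fields}

The next lemma is the heart of the proof. The degree it gives grows only
logarithmically with the number of equations.

\begin{lemma}
\label{lem:system}
Let $p$ be a prime and let $u_1,\dots,u_r$ be $r\ge1$ integer polynomials of
degree at most $D$ in Boolean variables $z$. Put $g(z)=1$ if $p$ divides every
$u_i(z)$, and $g(z)=0$ otherwise. Then for all $\alpha\in\R$ and $0<\delta<1$,
the function $\alpha g$ is $\delta$-close to a polynomial of degree at most
$2pD\lceil\log_p(r/\delta)\rceil$.
\end{lemma}

\begin{proof}
Since $g$ is integer-valued, we may assume $0\le\alpha<1$. Let
$k=\lceil\log_p(r/\delta)\rceil$, let $K$ be the field with $p^k$ elements, and
take any $A\subseteq K$ of size $\lfloor\alpha p^k\rfloor$. For each $z$ define
\[
U_z(T)=u_1(z)+u_2(z)T+\dots+u_r(z)T^{r-1}\in\F_p[T].
\]
Fix a basis of $K$ over $\F_p$. For $a\in K$, each of the $k$ coordinates of
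$U_z(a)$ is a fixed $\F_p$-linear combination of the $u_i(z)$. So these
coordinates are the residues modulo $p$ of integer polynomials
$v_{a,1}(z),\dots,v_{a,k}(z)$ of degree at most $D$. With $Z$ from
Lemma~\ref{lem:zero}, set
\[
P(z)=\frac1{p^k}\sum_{a\in A}Z\bigl(v_{a,1}(z),\dots,v_{a,k}(z)\bigr).
\]
Then $\deg P\le 2pDk$, and
\[
P(z)\equiv\frac{|\{a\in A:U_z(a)=0\}|}{p^k}\pmod 1 .
\]
If $g(z)=1$, then $U_z$ is the zero polynomial and the fraction is $|A|/p^k$,
which is within $p^{-k}\le\delta$ of $\alpha$. If $g(z)=0$, then $U_z$ is
nonzero and has fewer than $r$ roots, so the fraction is less than
$r/p^k\le\delta$.
\end{proof}

\subsection{Circuit class $\ACC$}

Fix $m=q_1\cdots q_\mu\ge2$, where $q_1,\dots,q_\mu$ are powers of distinct
primes $p_1,\dots,p_\mu$. A \emph{literal} is a Boolean variable $z_i$ or its
negation $1-z_i$.

\begin{definition}
\label{def:test}
A Boolean function is a \emph{$p$-test} if it is the indicator of the common
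zeros, modulo $p$, of a finite list of integer polynomials of degree at most
$m$.
\end{definition}

\begin{claim}
\label{claim:tests}
Let $p=p_j$ and $q=q_j$ for some $j$, and put $c=6m^3$.
\begin{enumerate}
\item[(a)] Literals are $p$-tests, and products of $p$-tests are $p$-tests.
\item[(b)] For literals $y_1,\dots,y_b$, the indicator of
$q\mid y_1+\dots+y_b$ is a $p$-test.
\item[(c)] If $g$ is a $p$-test on at most $N$ variables, where $N\ge2$, then
for all $\alpha\in\R$ and $0<\delta<1$ the function $\alpha g$ is
$\delta$-close to a polynomial of degree at most $c\log(N/\delta)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) For a literal $y$ use the polynomial $1-y$. For a product, join the lists.

(b) Use the elementary symmetric polynomials of degrees $i=1,\dots,q-1$ in the
literals. Their values are $\binom wi$, where $w=y_1+\dots+y_b$. They all
vanish if $w=0$. Otherwise write $w=p^\nu w'$ with $p\nmid w'$. Over $\F_p$ we
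have $(1+T)^w=(1+T^{p^\nu})^{w'}$, so the least $i\ge1$ with $p\nmid\binom wi$
is $p^\nu$. Hence they all vanish modulo $p$ exactly when $p^\nu\ge q$, that
is, when $q\mid w$.

(c) The polynomials of degree at most $m$ over $\F_p$ form a space of dimension
at most $(N+1)^m$. After dropping redundant polynomials from the list we have
$r\le(N+1)^m\le N^{2m}$, and so
$\lceil\log_p(r/\delta)\rceil\le3m\log(N/\delta)$. Apply
Lemma~\ref{lem:system} with $D=m$, and use $p\le m$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $f$ be computed by an $\AC[m]$ circuit of size $s\ge2$ and depth
$\ell\ge1$. Then for all $\alpha\in\R$ and $0<\eps<1$, the function $\alpha f$
is $\eps$-close to a polynomial of degree at most
\[
C^{\ell}(\log s)^{\mu\ell-1}\log(s/\eps),
\]
where $C$ depends only on $m$. In particular, every $f\in\ACC$ has
$\adeg_\eps(f)\le\polylog(n/\eps)$.
\end{theorem}

\begin{proof}
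We first arrange the circuit in layers of tests. By De Morgan's laws we may
assume that it has only AND and MOD$_m$ gates, with negations on the wires and
possibly at the output. Put the inputs in layer $0$, and each AND gate of depth
$h$ in layer $(h-1)\mu+1$. Replace each MOD$_m$ gate of depth $h$ by a chain of
$\mu$ nodes. The $j$th node lies in layer $(h-1)\mu+j$, and checks that $q_j$
divides the gate's input sum and, if $j>1$, that the previous node is $1$. The
last node of the chain is the negation of the gate.

There are now at most $N=\mu s$ nodes, in layers $0,\dots,t$, where
$t=\mu\ell\le N$. By Claim~\ref{claim:tests}(a,b), for each $i\ge1$ there is
one prime $p\mid m$ such that every node of layer $i$ is a $p$-test of the
nodes in earlier layers.

We now remove the layers from the top, building polynomials $P_t,\dots,P_0$.
Each $P_i$ is multilinear in the nodes of layers $0,\dots,i$, and we write
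$d_i$ for its degree. Begin with $P_t=\alpha y$, where $y$ is the output
literal. Suppose that $P_i$ is given, with $i\ge1$. It has at most
$(N+1)^{d_i}\le N^{2d_i}$ monomials. By Claim~\ref{claim:tests}(a), each
monomial is a $p$-test of the nodes in layers below $i$. Apply
Claim~\ref{claim:tests}(c) to each monomial, with its coefficient as the weight
and with $\delta=\eps/(tN^{2d_i})$, and let $P_{i-1}$ be the sum of the
resulting polynomials. As functions of the circuit's input, $P_{i-1}$ and $P_i$
are $(\eps/t)$-close. Therefore $P_0$, a polynomial in the inputs alone, is
$\eps$-close to $\alpha f$.

To bound its degree, put $L=\log(N/\eps)$. Since $t\le N$,
\begin{equation}
\label{eq:rec}
d_{i-1}\le c\log\bigl(tN^{2d_i+1}/\eps\bigr)\le 2c\,(L+d_i\log N).
\end{equation}
From $d_t\le1$ we get $d_{t-1}\le4cL$, and each further step multiplies this
bound by at most $4c\log N$. So $d_0\le4cL\,(4c\log N)^{t-1}$, which is the
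stated bound because $N=\mu s$ and $t=\mu\ell$. The last assertion is the case
$\alpha=1/2$, with $m$ and $\ell$ fixed and $s$ polynomial in $n$.
\end{proof}

This completes the proof of the main theorem. The rest of the section records
two by-products. The first is the padded middle-bit
representation~\cite[Theorem~2.10]{BHLR19}, stated there with degree
$e^{O(\ell)}\log^{O(\ell^2)}n$. The passage from torus polynomials back to a
middle bit is due to Krishan~\cite{Kri21}.

\begin{corollary}
Let $f$ be as in Theorem~\ref{thm:main} and let $e\ge1$ be an integer. There
are an integer $k\ge e$ and an integer polynomial $F$ of degree
$O\bigl(C^\ell(\log s)^{\mu\ell-1}(e+\log s)\bigr)$ such that, for all $x$,
\[
F(x)\equiv f(x)2^k+E(x)\pmod{2^{k+e}},\qquad 0\le E(x)\le2^{k-e}.
\]
\end{corollary}

\begin{proof}
Let $\eps=2^{-2e-2}$ and take $P$ that is $\eps$-close to $2^{-e}f$. For large
enough $k\ge e$, rounding the coefficients of $P+2\eps$ to multiples of
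$2^{-k-e}$ changes its values by at most $\eps$. Modulo one, the rounded
polynomial equals $2^{-e}f$ plus a quantity in $[0,4\eps]$. Multiply it by
$2^{k+e}$ to get $F$.
\end{proof}

\begin{remark}
\label{rem:exponent}
For $\mu\ge2$ and $\eps\le1/2$, the same proof gives the bound
$C^\ell(\log s)^{(\mu-1)\ell}\log(1/\eps)$ of~\cite[Theorem~2]{OM26}, by the
rearrangement used there and credited to Beigel and Tarui. Reverse the order of
the $q_j$ at every other depth, so that the last layer of one depth and the
first layer of the next use the same prime $p$. A last layer contains only
chain nodes. Each of them is a test with at most $m$ polynomials $u_i$, and so
is congruent modulo $p$ to $\prod_i(1-u_i^{p-1})$, which has degree at most
$m^3$. Substituting these products into the tests of the next layer merges the
two layers. We must now allow degree $m^4$ in Definition~\ref{def:test}, which
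only changes $c$, and we are left with $t=(\mu-1)\ell+1$. The first elimination
step involves only tests with $r\le m$, so Lemma~\ref{lem:system} gives
$d_{t-1}=O_m(\log(t/\eps))$. Since $L\le2\log N\log(1/\eps)$,
by~\eqref{eq:rec} each of the other $(\mu-1)\ell$ steps multiplies this bound
by $O_m(\log s)$. The factor $\log t$ is absorbed into $C^\ell$.
\end{remark}

\section{Lower bound for symmetric torus polynomials}
\label{sec:lower}

Let $|x|$ be the Hamming weight of $x$, and let $\mathrm{Maj}_n(x)=1$ exactly
when $|x|\ge n/2$. The lower bound of~\cite[Corollary~3.3]{BHLR19} is proved
there by passing from MAJORITY to delta functions, then to all symmetric
functions, and then counting polynomials with rounded coefficients. Krishan and
Vishwanathan~\cite{KV26} reproved and strengthened it, and extended it to AND,
by means of dual witnesses. The argument below is an elementary instance of
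their method. Its witness comes from the classical pigeonhole construction of
two sets with equal power sums (see, for example,~\cite{BEK99}).

\begin{lemma}
\label{lem:lower}
Let $1\le h\le n$, and let $f:\{0,1\}^n\to\{0,1\}$ be $0$ on all inputs of
weight less than $h$ and $1$ on all inputs of weight $h$. If a symmetric
polynomial of degree $d$ is $\eps$-close to $f/2$, where $\eps<1/(2h+2)$, then
\[
(d+1)^2\ge\frac{h+1}{\log(h+2)} .
\]
\end{lemma}

\begin{proof}
On the cube the polynomial equals $R(|x|)$ for a real univariate $R$ of degree
at most $d$. To each $A\subseteq\{0,\dots,h\}$ attach the power sums
$\sum_{w\in A}w^j$ for $0\le j\le d$. Each is an integer between $0$ and
$(h+1)^{d+1}$, so there are at most $(h+2)^{(d+1)^2}$ possible lists. If the
lemma fails, this is less than $2^{h+1}$, and two distinct sets $A$ and $B$
have the same list. Delete their common elements. Then
\[
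\sum_{w\in A}Q(w)=\sum_{w\in B}Q(w)
\qquad\text{for every polynomial $Q$ of degree at most $d$.}
\]
This property survives a common translation of $A$ and $B$, so we may shift
them upward until the largest element of $A\cup B$ is $h$. Now take $Q=R$.
Modulo one, $R(h)$ is within $\eps$ of $1/2$, and each of the at most $h$ other
terms is within $\eps$ of $0$. Hence $1/2\le(h+1)\eps$, a contradiction.
\end{proof}

\begin{corollary}
A symmetric polynomial that is $\frac1{20n}$-close to $\mathrm{Maj}_n/2$ has
degree $\Omega\bigl(\sqrt{n/\log n}\bigr)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:lower} with $h=\lceil n/2\rceil$.
\end{proof}

\end{document}
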